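\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\one{{\bf 1}}

\title{\bf Percolation of Unequal Partons\\ in Nuclear Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The onset of color connection in nuclear collisions is usually located by letting equal partonic discs percolate in the transverse plane, which happens at a filling factor of 1.128. Partons, however, have a whole spectrum of sizes $1/k_T$. We derive percolation conditions which take this into account. For every spectrum, percolation requires a total filling factor of at least $1/2$; such a universal bound was so far known only to exist. For soft partons of radius $R$ accompanied by much harder ones, we obtain the threshold with a controlled error. A dilute hard parton of radius $r$ counts as $1.083\,(r/R)^{5/2}$ soft ones, while a dense but non-percolating hard component, of correlation length $\xi$, enlarges the soft radius by $(\xi/4)\ln(R/r)$. For saturated gluons spanning sufficiently many scales, the number 1.128 in the usual condition can be replaced by any number above $\pi^2/48\simeq0.206$. We close with some consequences for nuclear collisions.
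\end{abstract}

\section{Color Connection}

The partons of two colliding nuclei can form a common medium only if they are linked over distances much larger than a nucleon. This is a property of the initial state, and it can be studied without assuming thermalization. In the percolation picture \cite{ABFP}, the color sources are discs in the transverse plane, overlapping discs are connected, and a condensate appears when one cluster spans the system. Satz \cite{Satz} obtained a quantitative condition by giving all partons resolved at a scale $Q$ the radius $1/Q$, and equating their filling factor to the threshold $\eta_c\simeq1.128$ of equal discs.

The picture has been extended to non-uniform nuclear profiles \cite{RUD,DFS} and to finite systems \cite{Texca}, mainly by simulation; for a survey, see \cite{review}. The thresholds in these studies refer to discs of a common radius. But a parton of transverse momentum $k$ has size $1/k$, and $k$ covers a wide range.

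Here we let each parton keep its own size. We obtain a necessary condition valid for all spectra, Eq.~(\ref{half}); the threshold for a mixture of soft and hard partons, Eq.~(\ref{main}), with the limiting forms (\ref{dilute}) and (\ref{dense}); and a sufficient condition for saturated gluons, Eq.~(\ref{sat}). All are derived analytically.

\section{Parton Sizes in Nuclei}

Let $N(Q)$ be the number of partons with $k\le Q$, per nucleon and unit rapidity, and let $\rho$ be the transverse density of participant nucleons. Each parton is a disc of radius $r=1/k$. As in \cite{Satz}, the discs are placed independently, so that they form a Poisson ensemble. We write $\mu(dr)$ for the number per unit area with radius in $dr$; the density of those with $r\ge1/Q$ is then $\rho N(Q)$. Clusters are formed by finite chains of overlapping discs, and percolation means that the infinite plane contains an unbounded cluster.

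There are now two natural filling factors,
\be
\eta_Q=\pi\rho\,\frac{N(Q)}{Q^2},
\qquad
\eta=\pi\int r^2\mu(dr)=\pi\rho\int\frac{dN(k)}{k^2}.
\label{fill}
\ee
The first is the variable of \cite{Satz}. The second is the total parton area per unit transverse area, and $1-e^{-\eta}$ is the covered fraction of the plane.

Deleting or shrinking discs cannot create a connection. If we delete the partons with $k>Q$ and shrink the others to radius $1/Q$, we see that
\be
\eta_Q>\eta_c\quad\hbox{for some }Q
\label{suff}
\ee
is sufficient for percolation. It need not be necessary, since it ignores both the true extension of the softer partons and the presence of the harder ones. How much earlier can percolation occur, and what do the harder partons contribute?

\section{Percolation of Unequal Partons}

\subsection{Percolation Theory}

For equal discs, $\eta_c\simeq1.1281$ is known numerically \cite{MM}. It was suggested \cite{KV} that the critical value of $\eta$ is the same for all bounded size distributions. This is not so \cite{PD,MRS}, and the critical value can in fact be arbitrarily large \cite{MPV}. Simulations of binary mixtures \cite{QZ} support the conjecture that in the plane it never falls below $\eta_c$; see \cite{GM}, where the analogous statement is disproved in high dimension. What has been proved, by Gou\'er\'e \cite{G08}, is that it stays above some positive constant, which his multiscale argument leaves unspecified. The explicit analytic bounds $0.546$ \cite{Hall} and $0.605$ \cite{KY} are for equal discs.

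For two sizes, Phani and Dhar \cite{PD} and Balram and Dhar \cite{BD} argued that the small discs act by enlarging the large ones, and proposed phenomenological forms for the enlargement. We shall prove that this idea is asymptotically exact, and calculate the enlargement.

We use three standard tools. The first is the Mecke formula \cite{LP}. If $\omega$ is the ensemble and $B_{z,r}$ the disc of center $z$ and radius $r$, then
\be
\Big\la\sum_{B\in\omega}f(B,\omega\setminus B)\Big\ra
=\int d^2z\,\mu(dr)\,\la f(B_{z,r},\omega)\ra ,
\label{mecke}
\ee
and similarly for sums over pairs. For discs of one radius and density $n$, a bounded local observable $F$ correspondingly satisfies
\be
\partial_n\la F\ra=\int d^2z\,\la F(\omega+z)-F(\omega)\ra .
\label{russo}
\ee
The second is the Harris--FKG inequality \cite{LP}: events favored by the addition of discs are positively correlated. The third is the domination theorem of \cite{LSS}. Suppose that each site (or bond) of a square lattice is marked with probability at most $q$, and that sets of marks further apart than a fixed distance are independent. Then the marked set can be embedded in one with independent marks of probability at most $Cq^a$, where $C,a>0$ depend only on that distance.

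In the following, $|\cdot|$ denotes area or length as appropriate, and $C$ stands for constants whose value may change from line to line.

\subsection{A Universal Bound}

{\it For every size distribution, percolation requires
\be
\eta\ \ge\ \frac12 .
\label{half}
\ee
If $\eta<1/2$ and all radii are at most $R$, the cluster attached to a given disc of radius $r_0$ has a boundary length $L$ with
\be
\la L\ra\ \le\ L_R\equiv\frac{2\pi(r_0+\eta R)}{1-2\eta}.
\label{Lbound}
\ee
Both statements remain true for any position-dependent density not exceeding $\mu$.}

\medskip

Counting neighbors is of little use here, because a large disc can have arbitrarily many small ones. We follow the boundary length instead. At first we keep only discs centered in a bounded region, with radii between some $r_{\min}>0$ and $R$, so that $\la L\ra$ is finite. Let $K$ be the union of the given disc and all discs connected to it, and $K_s$ the set of points within distance $s$ of $K$.

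Since $K$ is connected, it obeys the planar Steiner inequality \cite{Nagy},
\be
|K_r|-|K|\le rL+\pi r^2 .
\label{steiner}
\ee
We recall the reason. The length $L(s)=d|K_s|/ds$ of $\partial K_s$ is continuous. This boundary consists of convex arcs subtending angles $\varphi_i$, separated by re-entrant corners where the tangent turns back by $\theta_j\in(0,\pi)$. Except at finitely many $s$,
\[
\frac{dL}{ds}=\sum_i\varphi_i-\sum_j2\tan\frac{\theta_j}{2}
\ \le\ \sum_i\varphi_i-\sum_j\theta_j=2\pi(1-H)\ \le\ 2\pi ,
\]
where $H$ is the number of holes of $K_s$. Two integrations give Eq.~(\ref{steiner}).

For a disc $B$ of the ensemble, let $K^B$ be the cluster of the given disc after $B$ has been removed. The disc $B$ can contribute to $\partial K$ only if it meets $K^B$, and then only with the part of its circumference outside $K^B$. Hence
\[
L\le2\pi r_0+\sum_B\one[B\cap K^B\ne\emptyset]\ |\partial B\setminus K^B| .
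\]
We average with Eq.~(\ref{mecke}). The integrand is non-negative, so we may replace the actual density by $\mu$ and integrate over the whole plane. The integral over positions can then be done exactly. The disc $B_{z,r}$ meets $K$ when $z\in K_r$. Its boundary point in the direction $e_\phi$ lies in $K$ when $z\in K-re_\phi$, and this translate of $K$ is contained in $K_r$. Therefore
\be
\int_{K_r}d^2z\,|\partial B_{z,r}\setminus K|
=r\int_0^{2\pi}d\phi\,\big|K_r\setminus(K-re_\phi)\big|
=2\pi r\,\big(|K_r|-|K|\big).
\label{kin}
\ee
Combining Eqs.~(\ref{kin}) and (\ref{steiner}), we get
\be
\la L\ra\le2\pi r_0+\int\mu(dr)\,2\pi r\,\big(r\la L\ra+\pi r^2\big)
\le2\pi r_0+2\eta\la L\ra+2\pi\eta R .
\label{closed}
\ee
The size distribution enters the coefficient of $\la L\ra$ only through $\eta$. For $\eta<1/2$ this gives Eq.~(\ref{Lbound}), uniformly in the region and in $r_{\min}$. Since the diameter of $K$ is at most $L/2$, it exceeds $d$ with probability at most $L_R/2d$.

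Now admit discs with $r>R$ as well, and call their filling factor $\eta_{>R}$. The cluster can extend beyond the outer boundary $\Gamma$ of $K$ only if one of these discs meets $\Gamma$. They are independent of $K$, and the $r$-neighborhood of a connected curve has area at most $2r|\Gamma|+\pi r^2$. Using $r\le r^2/R$, we find for the full cluster
\be
{\rm Prob}({\rm diameter}>d)\le\frac{L_R}{2d}
+\Big(1+\frac{2L_R}{\pi R}\Big)\eta_{>R}.
\ee
Every chain is finite, so this uniform bound survives the removal of the region and of $r_{\min}$. We let first $d\to\infty$ and then $R\to\infty$. The ratio $L_R/R$ stays bounded while $\eta_{>R}\to0$, and Eq.~(\ref{half}) follows.

\medskip

Thus no system of partons percolates before $1-e^{-1/2}\simeq39\,\%$ of the plane is covered. For equal discs, Eq.~(\ref{half}) is somewhat weaker than the bounds of \cite{Hall,KY}, but it holds for all spectra. It determines the lowest possible threshold, which lies between $1/2$ and $\eta_c$, to within a factor $2.26$.

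\subsection{Soft and Hard Partons}
\label{sh}

Consider next soft partons of radius $R$ and density $n$, together with hard partons of total density $n_h<\infty$ and any size distribution $\nu(dr)$ with $r\le\epsilon R$. We use $R$ as the unit of length, and ask for the critical soft density $n_c$.

Fix a length $\delta\ge2\epsilon$. Two soft discs separated by a gap $h>0$ are called {\it bridged} if both are touched by a chain of hard discs of overall diameter at most $\delta$. Let $p(h)$ be the probability of this, and define the mean bridged gap
\be
\Delta=\int_0^\delta dh\,p(h)\ \le\ \delta .
\label{Delta}
\ee
Divide the plane into a grid of squares of side $1/2$. A cluster of hard discs is called {\it large} if its diameter exceeds $\delta$, and $q$ is the probability that a given square is met by a large cluster.

\medskip

{\it There are absolute constants $C,a,c>0$ such that for $\delta,q\le c$,
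\be
\Big|\,\pi n_c\Big(1+\frac\Delta2\Big)^2-\eta_c\Big|\ \le\ C\,(\delta\Delta+q^a).
\label{main}
\ee}

The hard partons thus add $\Delta/2$ to the soft radius, and $\Delta$ is determined by just two soft discs. We take $c\le1/10$ and derive Eq.~(\ref{main}) in three steps.

\medskip

{\bf Large hard clusters.} In the {\it bridge model}, two soft discs are linked when they overlap or are bridged. Its threshold $n_b$ evidently satisfies $n_c\le n_b$. For the converse, we dominate the large clusters by additional soft discs, as is done in multiscale percolation \cite{MPV}.

Work in a finite box, and let $W$ be the union of the large clusters. Given $W$, the remaining hard discs form a Poisson ensemble avoiding $W$, conditioned to contain no large cluster. They can join different soft discs only by bridging them. The condition is disfavored by adding discs. By the Harris--FKG inequality, the probability of a connection therefore does not decrease if the bridges are taken from a fresh, unconditioned ensemble independent of $W$.

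Whether a square is met by a large cluster is decided by the hard discs reaching within $\delta$ of it. By \cite{LSS}, $W$ can thus be covered by squares chosen independently with probability $Cq^a$. A soft disc covers the square in which it is centered, so these squares can in turn be covered by additional soft discs of density $Cq^a$. Letting the box grow, we obtain
\be
n_c\le n_b\le n_c+Cq^a .
\label{step1}
\ee

{\bf Interpolation.} Give each pair of soft discs an independent random number, uniform in $(0,1)$, and choose $t\in[0,1]$. Overlapping pairs are always linked. A disjoint pair with number below $t$ is linked if it is bridged; one with number above $t$ is linked if $h<\Delta$. For $t=0$ we have equal discs of radius $1+\Delta/2$, and for $t=1$ the bridge model.

Let $F=1$ if a soft center in the inner region $[-2,2]^2$ is connected to one in the outer region, the complement of $[-M,M]^2$ with $M$ a large integer; otherwise $F=0$. Put $P(n,t)=\la F\ra$. Percolation is equivalent to $\lim_{M\to\infty}P>0$. We restrict $n$ to the interval $[\eta_c/2\pi,\,2\eta_c/\pi]$, and all constants will be independent of $n$, $t$ and $M$.

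Differentiating pair by pair and using the Mecke formula gives
\be
\partial_tP=\frac{n^2}{2}\int d^2m\int_0^{2\pi}d\phi\int_0^\delta dh\,(2+h)\,
\big\la\big(J-\one[h<\Delta]\big)\,\Pi\big\ra .
\label{dt}
\ee
Here two soft discs have been added at $m\pm(1+h/2)e_\phi$. The indicator $J$ records whether they are bridged, and $\Pi\in\{0,1\}$ is the change of $F$ when the link between them is switched on.

For a grid square $S$, let $U_S$ and $V_S$ be the blocks of squares extending 10 and 15 units beyond $S$ on each side. Remove all soft discs centered in $U_S$. We call $G_S$ the event that $F$ then vanishes, but would equal 1 if all centers in $V_S$ were merged into one vertex. This vertex counts as inner or outer if $V_S$ contains a square of the corresponding region. The event $G_S$ involves neither the soft discs in $U_S$ nor the hard discs within distance 2 of $S$. No link is longer than $2+\delta$, so $\Pi\le\one[G_S]$ for $m\in S$.

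We compare $\Pi$ to a quantity $\Pi_0$, defined in the same way but with two changes. The added discs are placed at $m\pm e_\phi$, and all other pairs with both centers within distance 4 of $m$ are linked only if they overlap. Again $\Pi_0\le\one[G_S]$, and $\Pi_0$ does not depend on $h$. It is also independent of $J$, since a bridge between the added discs lies within distance 1 of $m$, whereas the bridges entering $\Pi_0$ are more than 2 away. The definition of $\Delta$ now produces a cancellation,
\be
\Big|\int_0^\delta dh\,(2+h)\big\la(J-\one[h<\Delta])\Pi_0\big\ra\Big|
=\la\Pi_0\ra\,\Big|\int_0^\delta dh\,h\,\big(p(h)-\one[h<\Delta]\big)\Big|
\le\delta\Delta\,{\rm Prob}(G_S).
\label{cancel}
\ee

Furthermore, $\Pi=\Pi_0$ unless one of the following happens:
\begin{itemize}
\item two of the original soft discs, centered within distance 4 of $m$, have a gap between 0 and $\delta$;
\item an original soft center has a distance between $2-2\delta$ and $2+2\delta$ from one of the points $m\pm e_\phi$;
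\item one of these two points lies within $\delta$ of a grid line.
\end{itemize}
Call this event $E$. Averaged over $m\in S$, its probability is at most $C\delta$. It depends only on the soft discs in $U_S$, so $E$, $J$ and $G_S$ are mutually independent, and
\[
\big|\big\la(J-\one[h<\Delta])(\Pi-\Pi_0)\big\ra\big|
\le\big(p(h)+\one[h<\Delta]\big)\,{\rm Prob}(E)\,{\rm Prob}(G_S).
\]
The first factor integrates to $2\Delta$. Together with Eq.~(\ref{cancel}), this yields
\be
|\partial_tP|\le C\delta\Delta\sum_S{\rm Prob}(G_S).
\label{step2}
\ee

{\bf Comparison with a change of density.} We bound the sum by a local modification, following the method of \cite{AG}. With probability $e^{-n|U_S|}\,{\rm Prob}(G_S)$, the event $G_S$ holds and $U_S$ contains no soft center; then $F=0$. Insert one center uniformly into each empty square of $V_S$, in a fixed order. At the end, every square of $V_S$ is occupied and all its centers are connected by overlaps, so that $F=1$. One of the insertions must therefore have changed $F$ from 0 to 1.

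Just before that insertion, some set $I$ of formerly empty squares has been filled. The probabilities of one and of no center in a square have the ratio $n/4$. For fixed $I$, the configurations so obtained hence carry at most $(4/n)^{|I|}$ times their weight in the original ensemble, $|I|$ being the number of squares. There are boundedly many choices for $I$ and for the next square, so
\[
{\rm Prob}(G_S)\le C\int_{V_S}d^2z\,\la F(\omega+z)-F(\omega)\ra .
\]
Each point lies in boundedly many $V_S$. With Eqs.~(\ref{russo}) and (\ref{step2}) we arrive at
\be
|\partial_tP|\le C\delta\Delta\ \partial_nP .
\ee
Integration along straight lines in the $(n,t)$ plane gives
\[
P(n-C\delta\Delta,0)\le P(n,1)\le P(n+C\delta\Delta,0).
\]
As $M\to\infty$, it follows that $n_b$ differs from $\eta_c/[\pi(1+\Delta/2)^2]$ by at most $C\delta\Delta$. In view of Eq.~(\ref{step1}), this proves Eq.~(\ref{main}).

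\subsection{The Bridged Gap}

To turn Eq.~(\ref{main}) into a percolation condition, we have to evaluate $\Delta$ and check that the error is smaller.

\medskip

{\bf Dilute hard partons.} A hard disc of radius $r$ touches both soft discs if its center lies in the lens common to two circles of radius $1+r$, a distance $2+h$ apart. For $h<2r$ its area is $\frac43(2r-h)^{3/2}[1+O(\epsilon)]$; this power was noted in \cite{BD}. The mean number of single-disc bridges is thus
\be
\lambda(h)=\frac43\,[1+O(\epsilon)]\int_{r>h/2}\nu(dr)\,(2r-h)^{3/2}.
\ee
Let $\bar\eta=\pi\epsilon^2n_h\le1/8$. The mean number of chains of $j$ discs starting from a given one is at most $(4\bar\eta)^{j-1}$. Such a chain can be a bridge only if $h\le2j\epsilon$ and its first center lies in a lens of area $O((j\epsilon)^{3/2})$. All chains with $j\ge2$ therefore contribute at most $Cn_h\sum_{j\ge2}(j\epsilon)^{5/2}(4\bar\eta)^{j-1}$ to $\Delta$, and
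\be
\Delta=\int_0^{2\epsilon}dh\,\big[1-e^{-\lambda(h)}\big]+O(\bar\eta^2\sqrt\epsilon\,).
\label{single}
\ee
A large cluster meeting a square contains a chain of at least $\delta/4\epsilon$ discs starting there, so $q\le C\epsilon^{-2}(4\bar\eta)^{\delta/4\epsilon}$.

Keep $\epsilon$ small and the shape of $\nu$ fixed, take $\delta=8\epsilon/a$ (we may assume $a\le1$), and let $n_h\to0$. Then $q^a=O(n_h^2)$, and to first order $\Delta=\int dh\,\lambda(h)$, which equals $(32\sqrt2/15)\int\nu(dr)\,r^{5/2}$ up to a factor $1+O(\epsilon)$. Restoring $R$, we obtain from Eq.~(\ref{main})
\be
n_c+w\,[1+O(\epsilon)]\int\nu(dr)\Big(\frac rR\Big)^{5/2}
=\frac{\eta_c}{\pi R^2}+O(n_h^2),
\qquad
w=\frac{32\sqrt2}{15\pi}\,\eta_c\simeq1.083 .
\label{dilute}
\ee
A hard parton thus counts neither by number nor by area, but with the power $5/2$ of its radius. The coefficient requires no input beyond $\eta_c$.

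\medskip

{\bf Dense hard partons.} Now let the hard partons have one radius $r$ and a fixed filling factor $0<\eta_h<\eta_c$, and let $r\to0$. Constants may here depend on $\eta_h$. Denote by $\tau(d)$ the probability that two points at distance $d$ belong to the same hard cluster. The Harris--FKG inequality gives $\tau(d+d')\ge\tau(d)\tau(d')$, so there is a correlation length $\xi$ with
\be
\tau(d)\le e^{-d/\xi},\qquad\tau(d)=e^{-d/\xi+o(d/r)}\quad(d/r\to\infty).
\label{xi}
\ee
The ratio $\xi/r>0$ depends only on $\eta_h$. It is finite because connectivity decays exponentially below $\eta_c$ \cite{MR}.

Put $\Lambda=\ln(1/r)$ and $\delta=r\Lambda^2$, and cover the plane by cells of side $r/2$. Each cell is covered by a single hard disc with a fixed positive probability. Using the Harris--FKG inequality once more, two cells containing points a distance $d$ apart are met by the same cluster with probability at most $Ce^{-d/\xi}$. Summing over pairs of cells gives $q\le Cr^{-2}\Lambda^2e^{-\delta/2\xi}$, which vanishes faster than any power of $r$.

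A bridge lies in a lens of area $O(\delta^{3/2})$, which contains $O(r^{-1/2}\Lambda^3)$ cells. It joins one of them to one of $O(\Lambda^4)$ cells nearby, over a distance of at least $h$. Hence
\[
p(h)\le\min\big\{1,\ Cr^{-1/2}\Lambda^7e^{-h/\xi}\big\},
\qquad
\Delta\le\xi\,\big[\tfrac12\Lambda+O(\ln\Lambda)\big].
\]

For the opposite inequality, fix $\sigma\in(0,1)$ and let $h\le(1-\sigma)\xi\Lambda/2$. Along a stretch of length $\sqrt r$, the two soft circles are at most $h+r$ apart. On it we choose pairs of opposite boundary points with spacing $3\delta$; their number is of order $r^{-1/2}\Lambda^{-2}$. By Eq.~(\ref{xi}), each pair is joined by a chain of diameter at most $\delta$ with probability at least $r^{(1-\sigma)/2+o(1)}-q$. These events are independent, and their expected number grows at least like $r^{-\sigma/2+o(1)}$. Thus $p(h)\to1$ uniformly in this range of $h$.

Since $\sigma$ is arbitrary, $\Delta=\frac12\xi\Lambda\,[1+o(1)]$. Both error terms in Eq.~(\ref{main}) are $o(\Delta)$, and so
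\be
\pi n_cR^2=\eta_c\Big\{1-\frac{\xi}{2R}\,\ln\frac Rr\ [1+o(1)]\Big\}.
\label{dense}
\ee
The soft radius grows by $(\xi/4)\ln(R/r)$. This differs from the estimate ${\rm const}\times\xi$ of \cite{PD}, and also from the form ${\rm const}\times\xi^{3/8}R^{5/8}$ of \cite{BD}. The latter describes simulations at moderate size ratios, but it cannot persist for $r/R\to0$ at fixed $\eta_h$.

\subsection{Saturated Gluons}

Below the saturation momentum, the phase space density of gluons varies only slowly with $k$ \cite{MV}. We idealize it as constant, $\pi\rho\,dN=\kappa\,dk^2$ for $k_0\le k\le Q_s$, so that
\be
\mu(dr)=\frac{2\kappa}{\pi}\,\frac{dr}{r^3},\qquad Q_s^{-1}\le r\le k_0^{-1}.
\label{soup}
\ee
Here $\eta_Q<\kappa$ at every $Q$, and the condition (\ref{suff}) demands $\kappa>1.128$. Much less is needed.

\medskip

{\it The spectrum (\ref{soup}) percolates for all sufficiently large $Q_s/k_0$ as soon as
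\be
\kappa>\frac{\pi^2}{48}\simeq0.206 .
\label{sat}
\ee}

Scale-invariant ensembles of discs are known to behave much like the Brownian loop soup \cite{BC}. We make the comparison quantitative. The loop soup is the Poisson ensemble of closed Brownian paths, of unit variance per coordinate and unit time, whose starting point and duration have the density $\alpha\,d^2z\,dt/(2\pi t^2)$. Sheffield and Werner showed that for $\alpha>1/2$ the loops contained in a simply connected proper subdomain of the plane form, with probability one, a single dense cluster \cite{SW}; for the normalization, see \cite{Lupu}.

Enclose each loop in the smallest rectangle parallel to the axes, and this rectangle in its circumscribed disc. The disc has $r^2=t\,(X_1^2+X_2^2)/4$, where $X_1$ and $X_2$ are the ranges of one-dimensional Brownian bridges of unit duration, with $\la X_i^2\ra=\pi^2/6$ \cite{Feller}. The discs form a homogeneous Poisson ensemble, and the density of those with radius above $r$ is
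\be
\frac{\alpha}{2\pi}\Big\la\int_{4r^2/(X_1^2+X_2^2)}^\infty\frac{dt}{t^2}\Big\ra
=\frac{\alpha\pi}{24\,r^2}.
\ee
This is the spectrum (\ref{soup}) without cutoffs, at $\kappa=\alpha\pi^2/24$. Thus Eq.~(\ref{sat}) corresponds to $\alpha>1/2$.

It remains to restore the cutoffs. Choose units with $k_0^{-1}=5$. For $\alpha>1/2$, the loops inside an $8\times2$ rectangle contain a finite chain crossing its central $6\times2$ part lengthwise. The discs of these loops have radii below 5, and the smallest of them has a positive radius. The probability that the ensemble (\ref{soup}) crosses a $6\times2$ rectangle lengthwise therefore tends to 1 as $Q_s\to\infty$.

Center such a rectangle on each bond of a square lattice of spacing 4. Call the bond open if the rectangle is crossed lengthwise and both of its $2\times2$ end squares are crossed in the other direction. The crossings belonging to adjacent open bonds are then connected. The bonds have a fixed range of dependence and are open with probability tending to 1. By \cite{LSS} they percolate for large $Q_s$, which proves the statement.

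\medskip

The condition (\ref{suff}) thus overestimates the critical density of a wide saturated spectrum by a factor of at least $48\eta_c/\pi^2>5.4$. The threshold in $\kappa$ does not tend to zero, however \cite{G09}. Moreover, since $\eta=\kappa\ln(Q_s^2/k_0^2)$, Eq.~(\ref{half}) shows that the range must satisfy $Q_s/k_0\ge e^{1/4\kappa}$.

\section{Observable Consequences}

We now apply these results to central $A$--$A$ collisions. For comparison we keep the geometry of \cite{Satz}, in which $\pi\rho=2A^{1/3}$ with lengths in fm.

\subsection{The Onset of Color Connection}

The condition of \cite{Satz} involves the height of the curve $N(Q)/Q^2$. By partial integration in Eq.~(\ref{fill}), the bound (\ref{half}) involves the area under the same curve. The critical mass number $A_c$ is thus enclosed from both sides,
\be
\frac{1/2}{\int d\ln Q^2\ N(Q)/Q^2}\ \le\ 2A_c^{1/3}\ \le\
\frac{1.128}{\max_Q\,N(Q)/Q^2}.
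\label{window}
\ee
Within the model, the thresholds quoted in \cite{Satz} are upper limits. For a logarithmic spectrum, $N(Q)=b\ln(Q^2/k_0^2)$ above $k_0$, the area is $b/k_0^2$ and the height $b/(ek_0^2)$. The critical nucleon density then lies between $0.16$ and $1$ times the equal-disc estimate.

If a nucleon instead contains $N_s$ soft partons of momentum $k_s$ and a dilute, much harder component $N_h(k)$, Eq.~(\ref{dilute}) gives to leading order
\be
\frac1{k_s^2}\Big[N_s+1.083\int dN_h(k)\Big(\frac{k_s}{k}\Big)^{5/2}\Big]
=\frac{1.128}{2A_c^{1/3}} .
\ee
No resolution scale appears here. For $k=3k_s$, the leading weight of a hard parton is $0.07$, compared to $0.11$ if it is counted by area. Even a dense hard component shifts the onset only by the small amount (\ref{dense}). An energy dependence of the onset must therefore come mainly from the soft partons, as long as much harder ones are far from percolating by themselves.

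\subsection{Charmonium Suppression}

In \cite{Satz,DFS}, a charmonium state of radius $r_i$ is dissociated once the condensate is hard enough to resolve it. With a spectrum of sizes, this needs a more specific form. Suppose that dissociation requires the partons with $k>1/r_i$ to percolate among themselves. Then Eq.~(\ref{half}) excludes it whenever
\be
\pi\rho\int_{k>1/r_i}\frac{dN(k)}{k^2}<\frac12 .
\ee
For a non-uniform collision, it suffices that this holds at the largest local value of $\rho$. Under the stated assumption, suppression seen in such a system would need another explanation, whatever the shape of the parton spectrum.

\subsection{Strangeness Enhancement}

It was also proposed in \cite{Satz} that the cluster size fixes the volume over which strangeness is conserved. By Eq.~(\ref{Lbound}), as long as $\eta<1/2$, the cluster of any parton has a mean diameter of at most
\be
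\pi R\,\frac{1+\eta}{1-2\eta},
\ee
where $R$ is the largest parton radius. This holds for finite systems and does not grow with their size. In that picture, the correlation volume cannot reach macroscopic size before $\eta=1/2$.

\medskip

The limits of these results should be kept in mind. Like \cite{Satz}, they assume independently placed discs which are connected by overlap. Eqs.~(\ref{dilute}), (\ref{dense}) and (\ref{sat}) are asymptotic in the ratio of scales, and we have not determined numerically how quickly they are approached. Finally, whether the $1/2$ in Eq.~(\ref{half}) can be raised all the way to $1.128$ remains open.

\end{document}
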